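\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand\C{\mathbb{C}}
\newcommand\one{\mathbf{1}}
\newcommand\fh{\widehat{f}}
\newcommand\hh{\widehat{h}}
\DeclareMathOperator\SU{SU}
\DeclareMathOperator\SO{SO}
\DeclareMathOperator\Sp{Sp}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Id{Id}

\title[Orbit recovery via the exterior algebra]{Orbit recovery for band-limited functions\\ via the exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

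\begin{abstract}
We give a short proof of the theorem of Edidin and Satriano on the recovery
of a generic band-limited function on a compact classical group from its
third moment. We carry out frequency marching in representations of the
ambient unitary group, and only at the end show that the resulting unitary
matrix belongs to the classical group. This removes the case analysis from
the original argument. It also gives a stronger conclusion: the third moment
determines the orbit of a generic real- or complex-valued band-limited
function on each of the groups $\SU(n)$, $\SO(n)$, $\Sp(n)$.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be one of the compact classical groups $\SU(n)$, $\SO(n)$, $\Sp(n)$.
Our aim is to show, by one short argument valid for all of these groups,
that a generic band-limited function on $G$ is determined up to translation
by its third moment.

The question comes from multi-reference alignment, a model for the
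reconstruction problem of cryo-EM. One observes many samples
\[ y_i = g_i\cdot f + \epsilon_i \]
of a signal $f$, with unknown Haar-distributed $g_i\in G$ and Gaussian noise
$\epsilon_i$, and tries to find the orbit of $f$. When the noise is strong,
the number of samples required is governed by the least degree in which
moments identify the orbit \cite{bandeira,perry}. One therefore wants to
know when degree three is enough.

Kakarala \cite{kakarala} and Smach et al.\ \cite{smach} used duality theory
to show that it is enough for a function on a compact group all of whose
Fourier coefficients are invertible. This hypothesis excludes band-limited
functions. For real-valued band-limited functions on $\SO(3)$, Kakarala gave
a recursive reconstruction. Edidin and Satriano \cite{ES} then defined bands
for all of the classical groups. They proved that the third moment
determines a generic band-limited function up to a single unitary matrix,
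and that it determines the orbit if $G=\SU(n)$, or if $G=\SO(2n+1)$ and the
function is real-valued \cite[Theorems 1.1 and 4.1]{ES}. Later work has
treated functions on spherical shells \cite{BEKK} and their tomographic
projections \cite{cryo}. We know of no other proof of the theorem of
\cite{ES}.

We prove it here in the following stronger form.

\begin{theorem}[Informal]\label{thm.informal}
If $G$ is any of the groups $\SU(n)$, $\SO(n)$, $\Sp(n)$, then the third
moment of a generic band-limited function on $G$, real- or complex-valued,
determines its $G$-orbit.
\end{theorem}

\begin{remark}
The precise statement is Theorem~\ref{thm.main}, whose invertibility
hypothesis is the same as that of \cite[Theorem 4.1]{ES}. It fails only on a
proper algebraic subset of the space of band-limited functions
(Remark~\ref{rem.generic}). The theorem contains both parts of
\cite[Theorem 1.1]{ES}, since it shows that the unitary matrix left
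undetermined there lies in $G$. The orbit statements for $\Sp(n)$, for
$\SO(2n)$, and for complex-valued functions on $\SO(2n+1)$ go beyond
\cite{ES}.
\end{remark}

The idea of the proof is to work in the unitary group $U(N)$ containing $G$.
Two functions with the same third moment have Fourier coefficients at $\C^N$
which differ by some $u\in U(N)$. We show that their coefficients differ by
the \emph{same} $u$ on the exterior algebra of $\C^N$ and on its tensor
powers. These are representations of $U(N)$, so this makes sense before we
know that $u\in G$, and they need not be decomposed under $G$. It then
follows in one line that $u$ fixes the determinant and the bilinear form
which define $G$.

Several ingredients are not new. The formula for the bispectrum, and the
cancellation of invertible factors in it, come from \cite{kakarala,smach}
and \cite[Lemma 2.5]{ES}. The inclusion of $\wedge^{k+1}\C^N$ in
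$\C^N\otimes\wedge^k\C^N$, the addition of highest weights, and the use of
the top exterior power for $\SU(n)$ all appear in \cite{ES}. Recognizing a
group element by the invariants it fixes is the principle of Tannaka
duality, although we use no duality theorem. Our contribution is the passage
to $U(N)$, which makes the type-by-type arguments unnecessary.

Sections~\ref{sec.moments} and~\ref{sec.bands} set up the bispectrum and the
bands, assuming only the Peter--Weyl theorem and the theory of highest
weights. The theorem is proved in Section~\ref{sec.main}. In
Section~\ref{sec.examples} we discuss reconstruction and compare our proof
with the original one.

\section{Moments of functions on compact groups}\label{sec.moments}
All representations other than $L^2(G)$ are finite-dimensional, complex and
unitary. We write $D_X(g)$ for the action of $g$ on $X$, $\one$ for the
trivial representation, and $dg$ for the Haar probability measure. The group
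acts on $L^2(G)$ by $(g\cdot f)(x)=f(g^{-1}x)$.

\subsection{Fourier coefficients}
For $f\in L^2(G)$ and any representation $X$, irreducible or not, put
\[ \fh(X)=\int_G f(g)D_X(g)^*\,dg\in\End(X). \]
On an invariant subspace $X'\subset X$ this operator restricts to $\fh(X')$.
In particular, $\fh(X)$ is invertible exactly when the coefficients of the
irreducible summands of $X$ are. By the Peter--Weyl theorem, an integrable
function is determined by its coefficients at the irreducible
representations. Finally, for $u\in G$ a change of variables gives
\begin{equation}\label{eq.translate}
 \int_G f(ux)D_X(x)^*\,dx=\fh(X)D_X(u).
\end{equation}

\subsection{The third moment and the bispectrum}
The third moment of $f$ is the average of
$g\cdot f\otimes g\cdot f\otimes\overline{g\cdot f}$ over $G$. As a function
on $G^3$ it is invariant under simultaneous left translation, so we may
identify it with the integrable function
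\[ m_f(x,y)=\int_G f(gx)f(gy)\overline{f(g)}\,dg \]
on $G\times G$. The \emph{bispectrum} $a_f(X,Y)$ is the Fourier coefficient
of $m_f$ at the representation $(x,y)\mapsto D_X(x)\otimes D_Y(y)$, and so
carries the same information as $m_f$. Integrating first in $x$ and $y$ by
means of \eqref{eq.translate}, and then in $g$, we find that for all
representations $X$ and $Y$,
\begin{equation}\label{eq.bispectrum}
 a_f(X,Y)=\bigl[\fh(X)\otimes\fh(Y)\bigr]\,\fh(X\otimes Y)^*.
\end{equation}

\section{Bands for the classical groups}\label{sec.bands}
\subsection{The groups and their weights}
Let $V=\C^N$ be the defining representation of $G$. Let $Q$ be the standard
symmetric bilinear form on $V$ if $G$ is orthogonal, the standard skew form
if $G$ is symplectic, and zero if $G=\SU(n)$. Then
\begin{equation}\label{eq.group}
 G=\{u\in U(N) : \det u=1 \text{ and } Q(uv,uw)=Q(v,w)
 \text{ for all } v,w\in V\}.
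\end{equation}
(In the orthogonal case, note that $u^*u=u^Tu=\Id$ forces $u$ to be real.)

We use the standard notation for weights \cite[Lectures 15--19, 23]{FH}.
The weights of $V$ have multiplicity one. They are $L_1,\dots,L_n$, with sum
zero, for $\SU(n)$; they are $\pm L_1,\dots,\pm L_n$ for $\Sp(n)$ and
$\SO(2n)$; and for $\SO(2n+1)$ there is also the weight $0$. The positive
roots are the $L_i-L_j$ with $i<j$ and, according to the group, the
$L_i+L_j$ with $i<j$ and the $L_i$ or $2L_i$. The highest weights of the
irreducible representations of $G$ are the integral combinations
$\lambda=\sum\lambda_iL_i$ with $\lambda_1\geq\dots\geq\lambda_n\geq0$,
except that for $\SO(2n)$ the sign of $\lambda_n$ may be reversed. For
$\SU(n)$ we normalize highest weights so that $\lambda_n=0$.

\begin{defn}[{\cite[Section 3]{ES}}]
The \emph{weights of band one} are the non-zero weights $L_1+\dots+L_k$,
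$1\le k\le n$, together with $L_1+\dots+L_{n-1}-L_n$ if $G=\SO(2n)$. The
\emph{band} of an irreducible representation is the least number of these
that add up to its highest weight. A function $f$ is
\emph{$b$-band-limited} if $\fh(X)=0$ for all irreducible $X$ of band
greater than $b$.
\end{defn}

For a weight $\mu=\sum\mu_iL_i$, set $\beta(\mu)=|\mu_1-\mu_n|$ if
$G=\SU(n)$ and $\beta(\mu)=|\mu_1|$ otherwise. The function $\beta$ is
subadditive and equals $1$ on the weights of band one. A highest weight
$\lambda$ is the sum of the $\beta(\lambda)$ band-one weights
$\sum_{|\lambda_i|\geq j}\operatorname{sgn}(\lambda_i)L_i$,
$1\le j\le\beta(\lambda)$, which are the columns of its Young diagram. Its
band is therefore $\beta(\lambda)$.

\subsection{Reduction to the exterior algebra}
Let $\Lambda=\bigoplus_{k=0}^N\wedge^kV$. The following description of the
bands is a standard fact of the kind underlying skew Howe duality
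\cite{howe}. We include the proof.

\begin{proposition}\label{prop.band}
An irreducible representation of $G$ has band at most $b$ if and only if it
occurs in $\Lambda^{\otimes b}$.
\end{proposition}

\begin{proof}
A weight of $\Lambda$ is a sum of distinct weights of $V$, so it has
$\beta\leq1$. Hence every weight of $\Lambda^{\otimes b}$ has $\beta\leq b$,
and every irreducible summand has band at most $b$.

Conversely, a weight of band one is the sum of a set $S$ of weights of $V$,
namely $\{L_1,\dots,L_k\}$ or $\{L_1,\dots,L_{n-1},-L_n\}$. If adding a
positive root to an element of $S$ gives a weight of $V$, that weight is
again in $S$. The wedge product of weight vectors indexed by $S$ is thus
killed by all positive root vectors. So $\Lambda$ contains a highest weight
vector for each weight of band one, and it contains the highest weight
vector $1\in\wedge^0V$ of weight zero. A highest weight $\lambda$ of band at
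most $b$ is a sum of $b$ such weights. The tensor product of the
corresponding vectors is a highest weight vector of weight $\lambda$ in
$\Lambda^{\otimes b}$, and it generates the required summand.
\end{proof}

\section{Sharp results for $\SU(n)$, $\SO(n)$, $\Sp(n)$}\label{sec.main}

\begin{theorem}\label{thm.main}
Let $G$ be one of $\SU(n)$, $\SO(n)$, $\Sp(n)$, and let $f\in L^2(G)$ be
$b$-band-limited with $b\geq1$. Suppose that $\fh(X)$ is invertible for each
irreducible $X$ of band at most $\lceil b/2\rceil$. If $h\in L^2(G)$ has the
same bispectrum as $f$, then there is $u\in G$ such that $h(x)=f(ux)$ for
almost all $x$.
\end{theorem}

\begin{proof}
Put $c=\lceil b/2\rceil$. By Proposition~\ref{prop.band}, $\fh$ is
invertible at $\Lambda,\dots,\Lambda^{\otimes c}$, and so at every
$\wedge^kV$, including $\one$ and $V$.

\smallskip
\emph{The matrix $u$.}
By \eqref{eq.bispectrum} we have $a_f(\one,\one)=|\fh(\one)|^2\fh(\one)$, so
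$\hh(\one)=\fh(\one)\neq0$. The equality $a_h(X,\one)=a_f(X,\one)$ now gives
\[ \hh(X)\hh(X)^*=\fh(X)\fh(X)^* \]
for all $X$. Hence $h$ is $b$-band-limited, and $u=\fh(V)^{-1}\hh(V)$ lies
in $U(N)$.

\smallskip
\emph{Frequency marching.}
Call a representation $X$ \emph{of $U(N)$} \emph{aligned} if
\[ \hh(X)=\fh(X)D_X(u), \]
where the Fourier coefficients are those of the restriction of $X$ to $G$.
Thus $\one$ and $V$ are aligned, and direct sums and
$U(N)$-subrepresentations of aligned representations are aligned. Moreover:
\begin{quote}
if $X,Y$ are aligned and $\fh(X),\fh(Y)$ are invertible, then $X\otimes Y$
is aligned.
\end{quote}
Indeed, cancelling $\fh(X)\otimes\fh(Y)$ from $a_h(X,Y)=a_f(X,Y)$ leaves
\[ D_{X\otimes Y}(u)\,\hh(X\otimes Y)^*=\fh(X\otimes Y)^*, \]
which is the assertion, because $D_{X\otimes Y}(u)$ is unitary.

Since $\wedge^{k+1}V\subset V\otimes\wedge^kV$, induction shows that every
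$\wedge^kV$ is aligned. Therefore so is $\Lambda$, then so are
$\Lambda^{\otimes2},\dots,\Lambda^{\otimes c}$, and finally so is
$\Lambda^{\otimes 2c}=\Lambda^{\otimes c}\otimes\Lambda^{\otimes c}$.

\smallskip
\emph{The matrix $u$ lies in $G$.}
Let $\ell$ be a $G$-invariant linear form on an aligned representation $X$.
The definition of the Fourier coefficient gives $\ell\,\fh(X)=\fh(\one)\ell$,
and likewise for $h$. Hence
\[ \fh(\one)\,\ell D_X(u)=\ell\,\fh(X)D_X(u)=\ell\,\hh(X)=\fh(\one)\,\ell, \]
so $u$ fixes $\ell$. Apply this to the determinant on $\wedge^NV$ and to $Q$
on $V\otimes V$. Both representations are aligned, so $u\in G$ by
\eqref{eq.group}.

\smallskip
By \eqref{eq.translate}, the functions $h$ and $x\mapsto f(ux)$ have the
same Fourier coefficient at $\Lambda^{\otimes2c}$. This representation
contains every irreducible of band at most $2c$, and $2c\geq b$. As both
functions are $b$-band-limited, they are equal.
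\end{proof}

\begin{remark}\label{rem.generic}
The hypothesis of the theorem says that the polynomial $\prod_X\det\fh(X)$,
taken over the finitely many irreducibles of band at most
$\lceil b/2\rceil$, is non-zero at $f$. Let $f_0=\sum_X(\dim X)\chi_X$,
where $\chi_X$ is the character and $X$ runs over the irreducibles of band
at most $b$. By Schur orthogonality $\widehat{f_0}(X)=\Id$ for these $X$.
Moreover $f_0$ is real-valued, because the wedge pairing makes $\Lambda$,
and hence $\Lambda^{\otimes b}$, self-dual under $G$. The polynomial is
therefore non-zero on both the real and the complex space of
$b$-band-limited functions, and Theorem~\ref{thm.informal} follows.
\end{remark}

\section{Examples and applications}\label{sec.examples}
\subsection{A counterexample}
Invertibility at $\one$ and $V$ alone does not force $u$ into $G$. Let
$G=\SU(n)$ with $n\geq3$. For $|z|=1$, let $f_z$ have Fourier coefficient
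$1$ at $\one$, $z\Id$ at $V$, and zero at all other irreducibles. Since
$V\otimes V=\Sym^2V\oplus\wedge^2V$ contains neither $\one$ nor $V$, formula
\eqref{eq.bispectrum} shows that all the $f_z$ have the same bispectrum. But
$f_z$ is a translate of $f_1$ only if $z^n=1$. Here the march stops at
$\wedge^2V$ and never reaches the determinant.

\subsection{Algorithmic aspects}
When $\fh(X)$ and $\fh(Y)$ are invertible, \eqref{eq.bispectrum} can be
written as
\begin{equation}\label{eq.march}
 \fh(X\otimes Y)=\Bigl(\bigl[\fh(X)\otimes\fh(Y)\bigr]^{-1}a_f(X,Y)\Bigr)^*.
\end{equation}
Following the order of the proof, this computes each $\fh(\wedge^{k+1}V)$
from $\fh(V)$ and the matrices $a_f(V,\wedge^jV)$, $j\le k$, and then
computes all of $f$. Thus $f$ is determined by its bispectrum and the one
matrix $\fh(V)$, which is the sense of part (i) of \cite[Theorem 1.1]{ES}.

One can also start from the bispectrum alone. The positive square root $A$
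of $a_f(V,\one)/\fh(\one)$ equals $\fh(V)w$ for some unknown $w\in U(N)$.
Running \eqref{eq.march} from $A$ produces $\fh(X)D_X(w)$ in place of
$\fh(X)$. Applying the invariant forms on $\wedge^NV$ and $V\otimes V$ then
yields $\det w$ and $Q(w\,\cdot\,,w\,\cdot\,)$, which by \eqref{eq.group}
determine the coset $Gw$. For any $w'$ in this coset, $A(w')^{-1}$ is the
coefficient at $V$ of a translate of $f$, and \eqref{eq.march} reconstructs
that translate.

\subsection{Comparison with the work of Edidin and Satriano}
The argument in \cite{ES} marches through the irreducible representations
of $G$. It identifies those of band one, including the kernels of
contractions for $\Sp(n)$ and the two halves of the middle exterior power
for $\SO(2n)$, and reaches them from $V$ in four separate cases
\cite[Theorem 3.7]{ES}. To pass to orbits, it reduces the remaining
ambiguity to a scalar, using $U(n)=S^1\cdot\SU(n)$ or
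$O(2n+1)=\pm\SO(2n+1)$, and eliminates this scalar by a different argument
for each of the two families. That reduction is not available for the other
classical groups.

The proof above needs none of these steps, because $u$ acts on every
representation in the march and can be carried along as a matrix. The type
of $G$ enters only through the form $Q$ and the list of weights used to
define the bands.

\subsection{Further directions}
The proof of Theorem~\ref{thm.main} uses nothing about $G$ beyond
\eqref{eq.group} and Proposition~\ref{prop.band}. If the latter is taken as
the definition of band, the proof applies to any subgroup of $U(N)$ which is
the common stabilizer of a set of linear forms on $\Lambda\otimes\Lambda$.
An example is $G_2$, the stabilizer in $\SO(7)$ of a three-form. For the
spin and exceptional groups, \cite{ES} defines the band by counting
fundamental weights, which need not give the same filtration. It would be
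interesting to have an equally short proof for that notion of band.

\end{document}
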